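\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[Theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Ss}{\mathbb S}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\I}{\mathcal I}
\newcommand{\one}{\mathbf 1}
\newcommand{\diam}{\operatorname{diam}}

\title[Sharp bounds for the forward-peaked RTE]{Two-sided bounds for the fundamental solution of the forward-peaked radiative transfer equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove matching upper and lower pointwise bounds for the fundamental solution of the radiative transfer equation with a scattering singularity of order $2s$. They hold for all $d\ge2$ and $s\in(0,1)$, for all times and pairs of directions, and up to the light cone. For a larger class of kernels, with no regularity assumed, we show that the $L^1\to L^\infty$ norm of the solution operator is comparable to $t^{-d(1+1/s)}$ for $t\le1$ and to $t^{-d/2}$ for $t\ge1$. Solutions are of Gevrey order $1+1/s$ in space, and this order is optimal. The proof combines Hilbert--Schmidt estimates for the Fourier modes with a decomposition of particle paths at their large deflections.
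\end{abstract}
\maketitle

\section{Introduction}
\subsection{The forward-peaked model and earlier work}
In a medium that scatters light without absorbing it, the intensity $u(t,x,\theta)$ at $x\in\R^d$ in the direction $\theta\in\Ss:=\Ss^{d-1}$ satisfies
\begin{equation}\label{rte}
\partial_tu+\theta\cdot\nabla_xu=\I u,\qquad u|_{t=0}=u_o,\qquad
\I u(\theta)=\mathrm{p.v.}\!\int_\Ss\big(u(\theta')-u(\theta)\big)K(\theta,\theta')\,d\theta' .
\end{equation}
All kernels in this paper are isotropic, that is, measurable functions of $\theta\cdot\theta'$. In the forward-peaked regime small deflections are so frequent that $K$ is not integrable. Let $d\ge2$ and $s\in(0,1)$, and write $n=d-1$, $\alpha=2s$. We use two hypotheses:
\begin{gather}
\Lambda^{-1}\le K(\theta,\theta')\,|\theta-\theta'|^{n+\alpha}\le\Lambda\quad\text{for some }\Lambda\ge1;\tag{H}\label{H}\\
K\ge0\ \text{ is the sum of a kernel satisfying \eqref{H} and an integrable kernel.}\tag{H$_0$}\label{H0}
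\end{gather}
The limit of the rescaled Henyey--Greenstein kernels satisfies \eqref{H} with $d=3$, $s=\frac12$. Hypothesis \eqref{H0} covers the kernels $b(1)(1-\theta\cdot\theta')^{-n/2-s}+h$ of \cite{AS}, where $b(1)>0$ and $h$ is integrable, and also those of \cite{GPR2}.

Alonso and Sun \cite{AS} justified the Henyey--Greenstein limit weakly in $L^2$. They proved that $L^1$ data are regularized, with angular smoothness depending on that of $h$, and that $u(t)\le C(m_o)t^{-a}$ for large $t$, where $m_o$ is the mass and $a\ge\frac12$ comes from a De Giorgi iteration. Gomez, Pinaud and Ryzhik \cite{GPR1,GPR2} proved $C^\infty$ smoothing for $L^2$ data, a probabilistic representation, and a weak diffusion limit. Bal and Palacios \cite{BP} approximated narrow beams by pencil beams.

Pointwise bounds are known when the velocity ranges over $\R^d$. For the fractional Kolmogorov equation, two-sided bounds are due to Hou and Zhang \cite{HZ} and, in dimension one, to Grube \cite{Gr}. Auscher and Niebel \cite{AN} extended the upper bound to rough kernels. These results do not transfer to \eqref{rte}. On the sphere there are only $d-1$ velocity variables, and the displacement along the beam is a quadratic function of the deflections. There is no explicit Fourier formula and no exact scaling, and propagation has finite speed. We know of no earlier sharp pointwise bound for \eqref{rte}.

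\subsection{Notion of solution, results and plan of the proof}
A solution with datum $u_o\in L^1_{x,\theta}$ is a distributional solution of \eqref{rte} in $L^\infty_{loc}([0,\infty);L^1_{x,\theta})\cap C([0,\infty);L^1_{loc})$. This includes the solutions of \cite{AS}. Constants $c,C>0$ depend only on $d,s,K$ unless otherwise indicated, and $\asymp$ means comparability up to such constants. Put
\[
Q=d\Big(1+\frac1s\Big),\qquad \ell(t)=\min\{t^{1+1/s},t^{1/2}\},\qquad \lambda_1=\int_\Ss(1-\theta\cdot\theta')K\,d\theta',\qquad \nu=\frac1{d\lambda_1}.
\]

\begin{Theorem}\label{T1}
Assume \eqref{H0}.

(1) (Smoothing) For each $u_o\in L^1_{x,\theta}$ the unique solution is
\[
u(t,x,\theta_1)=\iint G_t(x-x',\theta_0,\theta_1)\,u_o(x',\theta_0)\,dx'd\theta_0 .
\]
Here $G\ge0$ is $C^\infty$ in all variables for $t>0$, vanishes for $|x|\ge t$, and satisfies
\[
\|\partial_x^\beta G_t\|_\infty\le C^{|\beta|+1}(|\beta|!)^{1+1/s}\,\ell(t)^{-d-|\beta|}\qquad\text{for all multi-indices }\beta.
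\]

(2) (Optimal decay) For all $t>0$, $\ \|G_t\|_\infty\asymp t^{-Q}+t^{-d/2}$. In particular $\|u(t)\|_\infty\le C(t^{-Q}+t^{-d/2})\|u_o\|_{L^1}$.

(3) (Asymptotic profile) For $t\ge1$, uniformly in $x,\theta_0,\theta_1$,
\[
\Big|G_t(x,\theta_0,\theta_1)-|\Ss|^{-1}(4\pi\nu t)^{-d/2}e^{-|x|^2/4\nu t}\Big|\le Ct^{-(d+1)/2}.
\]
\end{Theorem}

Thus the optimal large-time exponent in \cite{AS} is $a=d/2$, and by (3) no solution of positive mass decays faster.

Our main result describes $G$ everywhere. For $|x|<t$ and $i=0,1$ let
\begin{equation}\label{vars}
\begin{gathered}
y=x/t,\qquad r=t^{1/\alpha},\qquad \rho=\sqrt{1-|y|^2},\qquad a_i=|y-\theta_i|,\qquad A_i=\sqrt{a_i^2+\rho^2},\\
D=A_0+A_1+r,\qquad E=\sqrt{A_0^2A_1^2-\rho^2|\theta_0-\theta_1|^2},
\end{gathered}
\end{equation}
and define
\[
\Phi=t^{2-d}\,\frac{(\rho+r)^2}{(A_0+r)^2(A_1+r)^2}\,\frac{\chi}{(E+rD)^{n+\alpha}},\qquad
\chi=\Big(\frac{a_0+a_1}{D}\Big)^{2+2\alpha}+\Big(\frac r{\rho+r}\Big)^{\alpha}.
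\]

\begin{Theorem}\label{T2}
Assume \eqref{H}, and let $|x|<t$ and $\theta_0,\theta_1\in\Ss$.

(1) (Beam regime) If $t\le1$, then
\[
c\,\Phi\,e^{-Ct/\rho^\alpha}\le G_t(x,\theta_0,\theta_1)\le C\,\Phi\,e^{-ct/\rho^\alpha}.
\]

(2) (Diffusive regime) If $t\ge1$, then
\[
c\,t^{-d/2}\exp\Big(-\frac{C|x|^2}{t\rho^\alpha}\Big)\le G_t(x,\theta_0,\theta_1)\le C\,t^{-d/2}\exp\Big(-\frac{c|x|^2}{t\rho^\alpha}\Big).
\]
\end{Theorem}

The quantity $E$ vanishes exactly when $y$ lies on the chord $[\theta_0,\theta_1]$, which is the set of mean velocities reachable with one deflection. Away from the chord, the two terms of $\chi$ come from paths with two and with three large deflections. The exponential in (1) matters only for $\rho<r$, where it is the cost of travelling almost straight. As in Aronson's bounds, the constants in the upper and lower exponentials are not the same.

\begin{rmk}
Under \eqref{H} the Gevrey order $1+1/s$ is optimal. By Taylor's formula, a function of Gevrey order $\sigma>1$ vanishing for $|x|\ge t$ is $O(\exp(-c(t-|x|)^{-1/(\sigma-1)}))$. For fixed $t$, Theorem \ref{T2} gives $G_t\ge c_t\exp(-C_t(t-|x|)^{-s})$. Hence $\sigma\ge1+1/s$.
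\end{rmk}

Section 2 collects properties of $\I$ and of particle paths. Section 3 estimates the singular values of the spatial Fourier modes by comparing a solution with a slightly rotated copy of itself. The resulting damping rate $|\xi|^{s/(1+s)}$ is the one familiar from enhanced dissipation; see \cite{He} for shear flows with fractional diffusion and \cite{CDG} for the Laplacian on the sphere. Low frequencies are treated by the standard hypocoercive argument, which is known to give the rate $t^{-d/2}$ in kinetic models \cite{BDMMS}. Theorem \ref{T1} follows in Section 4.

Sections 5 and 6 prove Theorem \ref{T2}. As in \cite{HZ,AN}, we use Meyer's separation of small and large jumps \cite{Me}. Two geometric facts take the place of the linear structure of the flat problem: $E$ is the norm of an affine function of $y$, and $t^2-|x|^2$ changes monotonically when a piece of a path is lengthened. The second fact lets us use the time of a jump to control the density along the beam.

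\section{Basic Properties of the Scattering Operator and of Particle Paths}
\subsection{The operator and its jump process}
Write $\|\cdot\|$ for the norm of $L^2(\Ss)$ and for the corresponding operator norm, and let $\mathcal E(f,g)=-\langle\I f,g\rangle$. The operator $\I$ commutes with rotations, so it is diagonal on spherical harmonics. Its kernel consists of the constants, and $\I\theta=-\lambda_1\theta$. Under \eqref{H0}, the Gagliardo description of $H^s(\Ss)$ gives
\begin{equation}\label{form}
\mathcal E(f,f)+\|f\|^2\asymp\|f\|_{H^s}^2 .
\end{equation}
In particular $\I$ has a spectral gap.

Let $\Theta$ be the rotation invariant jump process generated by $\I$ (see \cite{GPR2}), with law $\PP_\theta$ when started at $\theta$, and let $X_t=\int_0^t\Theta_\tau d\tau$. The measure $\PP=\int_\Ss\PP_\theta\,d\theta$ is invariant under time reversal. We have
\[
P^\xi_tf(\theta):=e^{t(\I-i\xi\cdot\theta)}f(\theta)=\EE_\theta\big[e^{-i\xi\cdot X_t}f(\Theta_t)\big].
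\]
The function $G_t(\cdot,\theta_0,\cdot)$ will be the density of $(X_t,\Theta_t)$ under $\PP_{\theta_0}$. It is symmetric in $\theta_0,\theta_1$ and obeys the Chapman--Kolmogorov equation.

Suppose $K=K'+K''$, with both parts nonnegative and $\lambda''=\int K''d\theta'<\infty$. Then $\Theta$ is obtained by inserting $K''$-jumps into the $K'$-process at the constant rate $\lambda''$ \cite{Me}. The paths with $N$ inserted jumps consist of $N+1$ independent $K'$-paths. They carry the weight $e^{-\lambda''t}$ and one factor $K''(\text{end},\text{next start})$ per jump, and we integrate over the starting points and the durations.

The following standard estimates are proved in the Appendix. Under \eqref{H} their constants depend only on $d,s,\Lambda$.

\begin{Lemma}\label{exit}
Let $w=\diam\Theta([0,t])$.
\begin{enumerate}
\item[(i)] Under \eqref{H0}, $\PP_\theta(w>R)\le CtR^{-\alpha}$. The same holds for any kernel $0\le K'\le K$.
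\item[(ii)] For the kernel $K\one_{|\theta-\theta'|\le r}$, where $r=t^{1/\alpha}$, we have $\PP_\theta(w>Lr)\le Ce^{-cL}$.
\item[(iii)] Under \eqref{H}, $\PP_\theta(w\le R)\ge e^{-C(1+t/R^\alpha)}$ for $0<R\le1$.
\end{enumerate}
\end{Lemma}

\subsection{Geometry of the mean velocity}
For $|y|\le1$ and $\omega\in\Ss$ put $\rho(y)=\sqrt{1-|y|^2}$ and
\[
\gamma(y,\omega)=\sqrt{2(1-y\cdot\omega)}=\sqrt{|y-\omega|^2+\rho(y)^2}.
\]
Thus $A_i=\gamma(y,\theta_i)$, and $\gamma^2$ is affine in $y$. Since $\gamma$ is the distance from $(y,\rho(y))$ to $(\omega,0)$ in $\R^{d+1}$,
\begin{equation}\label{tri}
|\gamma(y,\omega)-\gamma(y,\omega')|\le|\omega-\omega'|\le\gamma(y,\omega)+\gamma(y,\omega').
\end{equation}
In particular $|\{\omega:\gamma(y,\omega)\le R\}|\le CR^n$. If a path on $\Ss$ has mean $y$ over $[0,t]$, then
\begin{equation}\label{var}
\frac1t\int_0^t|\Theta-y|^2=\rho(y)^2,\qquad \frac1t\int_0^t|\Theta-\omega|^2=\gamma(y,\omega)^2,\qquad \frac1t\int_0^t\gamma(y,\Theta)^2=2\rho(y)^2 .
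\end{equation}

Fix $\theta_0,\theta_1$. Expanding \eqref{vars} shows that $E=E(y)$ is the Euclidean norm of
\begin{equation}\label{affine}
\Big((\theta_0-y)\wedge(\theta_1-y),\ \ (\theta_0-y)\cdot(\theta_1-y)+\rho(y)^2\Big).
\end{equation}
Both components are affine in $y$. Also $E(\omega)=|\omega-\theta_0||\omega-\theta_1|$ for $\omega\in\Ss$. Hence, for a path with mean $y$,
\begin{equation}\label{convex}
E\le\frac1t\int_0^t|\Theta-\theta_0|\,|\Theta-\theta_1| .
\end{equation}
From \eqref{vars} and \eqref{affine} we also get
\begin{equation}\label{Ebd}
A_0A_1-\rho|\theta_0-\theta_1|\le E\le A_0A_1,\qquad E\ge\rho^2-a_0a_1 .
\end{equation}
When $\rho\le Cr$ this gives $E+rD\asymp(A_0+r)(A_1+r)$. Since $t^{-Q}=t^{-d}r^{-2n-2}$,
\begin{equation}\label{Phismall}
\Phi\asymp t^{-Q}(1+A_0/r)^{-n-\alpha-2}(1+A_1/r)^{-n-\alpha-2}\qquad(\rho\le Cr).
\end{equation}

\begin{Lemma}\label{sweep}
Let $X$ be a Lipschitz curve with $|\dot X|=1$, let $(T,z)\in\R^{1+d}$, and let $y_\tau=(z-X_\tau)/(T-\tau)$. Let $T_*,\Gamma>0$ and let $\phi\ge0$ be nonincreasing on $(0,\infty)$. Denote by $U$ the set of $\tau$ with $T-\tau\in[T_*,2T_*]$, $|y_\tau|<1$ and $\gamma(y_\tau,\dot X_\tau)\ge\Gamma$. Then
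\[
\int_U\phi\big(\rho(y_\tau)^2\big)\,d\tau\le 4T_*\Gamma^{-2}\|\phi\|_{L^1}.
\]
\end{Lemma}
\begin{proof}
The times with $T-\tau>|z-X_\tau|$ form an interval, because the difference of the two sides is nonincreasing. On this interval $m(\tau)=(T-\tau)^2-|z-X_\tau|^2$ satisfies
\[
m'(\tau)=-(T-\tau)\,\gamma(y_\tau,\dot X_\tau)^2\le0 .
\]
On $U$ we have $|m'|\ge T_*\Gamma^2$ and $\rho(y_\tau)^2\ge m/(4T_*^2)$. Change variables from $\tau$ to $m$.
\end{proof}

\section{Technical Lemmas: Damping of the Fourier Modes}
In Sections 3 and 4 we assume only \eqref{H0}. Put $\kappa=|\xi|tr^2=|\xi|t^{1+1/s}$. The operators $P_t^\xi$ are contractions, with adjoints $P_t^{-\xi}$.

\begin{Lemma}\label{key}
Let $t\le1$, $\xi\ne0$, $L\ge1$ and $\varsigma>0$. There is an operator $\mathcal B\ge0$ with $\operatorname{tr}\mathcal B\le C(L\varsigma)^n$ such that
\[
(P^\xi_t)^*P^\xi_t\le C\eta+\mathcal B,\qquad\text{where }\ \eta=L^{-s}+\frac{L(1+\varsigma^{-s})}{\kappa\varsigma}.
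\]
\end{Lemma}
\begin{proof}
Let $f$ be smooth with $\|f\|=1$, and let $u(\tau)=P_\tau^\xi f$. By \eqref{form} and the energy identity, $\int_0^t\|u\|_{H^s}^2\le C$. Put $\epsilon=r/L$ and $\sigma=\varsigma r$.

Let $O$ be the rotation by the angle $\epsilon$ in a plane containing $\xi$. Then $v=u\circ O$ solves the same equation with frequency $O^{-1}\xi$. Interpolation between $L^2$ and $H^1$ gives $\|u-v\|\le C\epsilon^s\|u\|_{H^s}$. Write $\xi-O^{-1}\xi=qe$ with $|e|=1$ and $q\asymp|\xi|\epsilon$, and set
\[
\zeta=\frac{\sigma\,e\cdot\theta}{\sigma^2+(e\cdot\theta)^2},\qquad \psi=\frac{(e\cdot\theta)^2}{\sigma^2+(e\cdot\theta)^2}.
\]
Then
\[
\frac d{d\tau}\langle\zeta u,v\rangle=-\mathcal E(u,\zeta v)-\mathcal E(\zeta u,v)-iq\sigma\langle\psi u,v\rangle .
\]
Since $|\zeta|\le1$ and $\zeta$ is $\sigma^{-1}$-Lipschitz, $\|\zeta u\|_{H^s}\le C(\|u\|_{H^s}+\sigma^{-s}\|u\|)$, and likewise for $v$. Integrating, and using $\sqrt t=r^s$, we find
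\[
q\sigma\Big|\int_0^t\langle\psi u,v\rangle\Big|\le C(1+\varsigma^{-s}).
\]
Now $q\sigma t\asymp\kappa\varsigma/L$ and $t^{-1}\int_0^t\|u-v\|\le CL^{-s}$. As $\psi\ge\frac12$ where $|e\cdot\theta|>\sigma$, it follows that
\begin{equation}\label{slab}
\frac1t\int_0^t\|\one_{|e\cdot\theta|>\sigma}\,u\|^2\,d\tau\le C\eta .
\end{equation}

Take an orthonormal basis $b_1,\dots,b_n$ of $\xi^\perp$ and apply \eqref{slab} in the planes spanned by $\xi$ and $b_j$. The vectors $e_j=\pm\cos(\epsilon/2)b_j+\sin(\epsilon/2)\xi/|\xi|$ are uniformly linearly independent. So $\mathcal T=\{\theta\in\Ss:\max_j|e_j\cdot\theta|\le\sigma\}$ lies within $C\sigma$ of a line through the origin, and $|\mathcal T|\le C\sigma^n$.

Let $\Pi$ be the projection onto spherical harmonics of degree at most $1/\epsilon$. Then $\|u-\Pi u\|\le C\epsilon^s\|u\|_{H^s}$, and therefore
\[
\|P_t^\xi f\|^2\le\frac1t\int_0^t\|u\|^2\le C\eta+\frac2t\int_0^t\|\one_{\mathcal T}\Pi P_\tau^\xi f\|^2d\tau=:C\eta+\langle\mathcal Bf,f\rangle .
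\]
On the diagonal the kernel of $\Pi$ is a constant at most $C\epsilon^{-n}$. Hence $\operatorname{tr}\mathcal B\le2\|\one_{\mathcal T}\Pi\|_{HS}^2\le C(\sigma/\epsilon)^n$.
\end{proof}

\begin{Proposition}\label{modes}
Let $\mu(\xi)=\min\{|\xi|^2,|\xi|^{s/(1+s)}\}$, and let $\Pi_0$ be the projection onto constants. There is $\kappa_0\ge1$ such that
\begin{align}
\|P_t^\xi\|&\le Ce^{-ct\mu(\xi)},\label{m1}\\
\|P_t^\xi\|_{HS}^2&\le C(1+\kappa^{-n})\exp(-c\kappa^{s/(1+s)})&&(t\le1),\label{m2}\\
\|P_t^\xi\|_{L^2\to H^m}&\le C_m(1+|\xi|+1/t)^{m/\alpha}&&(m\in\mathbb N),\label{m3}\\
\|P_t^\xi-e^{-\nu|\xi|^2t}\Pi_0\|&\le C\big(|\xi|e^{-c|\xi|^2t}+e^{-ct}\big)&&(|\xi|\le\kappa_0).\label{m4}
\end{align}
\end{Proposition}
\begin{proof}
\emph{High frequencies.} Take $\varsigma=L^{-2}$ and $\kappa\ge L^{3+3s}$ in Lemma \ref{key}. Then $\|P_t^\xi\|^2\le CL^{-s}+CL^{-n}$. So there is $\kappa_0\ge1$ such that $\|P_t^\xi\|\le e^{-1}$ whenever $t\le1$ and $\kappa\ge\kappa_0$. Iterating with the time step $(\kappa_0/|\xi|)^{s/(1+s)}$ proves \eqref{m1} for $|\xi|\ge\kappa_0$.

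\emph{Singular values.} Let $\bar\kappa=\min\{\kappa,1\}$ and take $\varsigma=L^{1+s}/\bar\kappa$. By the min-max principle, the $j$th singular value $s_j$ of $P_t^\xi$ satisfies
\[
s_j^2\le CL^{-s}+CL^{(2+s)n}/(j\bar\kappa^n)\qquad\text{for all }L\ge1 .
\]
Thus $s_j^2\le C\min\{1,(j\bar\kappa^n)^{-\vartheta}\}$ with $\vartheta=s/(s+(2+s)n)$. Fix an integer $M>1/\vartheta$. H\"older's inequality for Schatten norms gives $\|P_{Mt}^\xi\|_{HS}^2\le\sum_js_j^{2M}\le C\bar\kappa^{-n}$. Apply this at time $t/(2M)$ and use $\|P_t^\xi\|_{HS}\le\|P_{t/2}^\xi\|\,\|P_{t/2}^\xi\|_{HS}$. This proves \eqref{m2}, the exponential being harmless when $|\xi|\le\kappa_0$.

\emph{Angular smoothing.} Let $u=P_t^\xi f$ with $\|f\|=1$, and $Y=\|u\|_{H^m}^2$. Since $\I$ commutes with the Laplace--Beltrami operator, \eqref{form} and interpolation give
\[
Y'\le-c\|u\|_{H^{m+s}}^2+C_m(1+|\xi|)Y\le-cY^{1+s/m}+C_m(1+|\xi|)Y .
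\]
This implies \eqref{m3}.

\emph{Low frequencies.} Let $|\xi|\le\kappa_0$. Put $\varrho=\Pi_0u$, $u^\perp=u-\varrho$ and $\mathsf j=\Pi_0(\theta u)=O(\|u^\perp\|)$. Then
\[
\varrho'=-i\xi\cdot\mathsf j,\qquad \mathsf j'=-\lambda_1\mathsf j-\tfrac id\,\xi\varrho+O(|\xi|\|u^\perp\|),\qquad (\|u\|^2)'\le-c\|u^\perp\|^2 .
\]
The quantity $Z=\operatorname{Im}(\bar\varrho\,\xi\cdot\mathsf j)$ therefore satisfies $Z'\le-|\xi|^2|\varrho|^2/(2d)+C\|u^\perp\|^2$. For small fixed $\epsilon$, the functional $\|u\|^2+\epsilon Z\asymp\|u\|^2$ decays at the rate $c|\xi|^2$. This completes \eqref{m1}.

Next, $(\|u^\perp\|^2)'\le-c\|u^\perp\|^2+C|\xi||\varrho|\|u^\perp\|$ gives $\|u^\perp\|\le C(e^{-ct}+|\xi|e^{-c|\xi|^2t})$. Finally, $\tilde\varrho=\varrho-i\xi\cdot\mathsf j/\lambda_1$ satisfies $\tilde\varrho'=-\nu|\xi|^2\tilde\varrho+O(|\xi|^2\|u^\perp\|)$. Duhamel's formula yields \eqref{m4}.
\end{proof}

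\section{Smoothing and Decay: Proof of Theorem \ref{T1}}
\subsection{The fundamental solution}
Write $P_t^\xi=(P_{t/3}^\xi)^3$. Use \eqref{m3} for the first factor, its adjoint version for the last, and \eqref{m1} for the middle one. We find that $P_t^\xi$ has a smooth kernel $\widehat G_t(\xi,\theta_0,\theta_1)$, whose angular derivatives decay faster than any power of $|\xi|$. The equation gives the same for time derivatives. The inverse Fourier transform $G_t$ is therefore smooth. It is the density of $(X_t,\Theta_t)$, so it is nonnegative and vanishes for $|x|\ge t$.

Integration against $G_t$ defines a solution. Conversely, take the spatial Fourier transform of any solution and test it against $P^{-\xi}_{T-t}\varphi$, with $\varphi\in C^\infty(\Ss)$. This gives $\hat u(T,\xi)=P_T^\xi\hat u_o(\xi)$, and uniqueness follows.

\subsection{Short times}
By rotation invariance, $\iint G_t^2\,dx\,d\theta_1$ does not depend on $\theta_0$. Averaging in $\theta_0$ and using Plancherel's theorem and \eqref{m2}, we obtain for $t\le1$
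\[
\iint G_t^2\,dx\,d\theta_1=C\int_{\R^d}\|P_t^\xi\|_{HS}^2\,d\xi\le Ct^{-Q}\int_0^\infty(1+\kappa^{-n})e^{-c\kappa^{s/(1+s)}}\kappa^n\,d\kappa\le Ct^{-Q}.
\]
Chapman--Kolmogorov, symmetry and Cauchy--Schwarz give $\|G_{2t}\|_\infty\le Ct^{-Q}$.

For the converse, Lemma \ref{exit}(i) shows that with probability at least $\frac12$ the path has diameter at most $Cr$. In that case $|\Theta_t-\theta_0|$, $|y-\theta_0|$ and $\rho$ are all at most $Cr$. This confines $(X_t,\Theta_t)$ to a set of measure at most $Ct^dr^{n+2}r^n=Ct^Q$. Hence $\|G_t\|_\infty\ge ct^{-Q}$.

\subsection{Long times and derivatives}
For $t\ge3$ write $P_t^\xi=P_1^\xi P_{t-2}^\xi P_1^\xi$. By \eqref{m3}, the outer factors map $L^1\to L^2$ and $L^2\to L^\infty$ with norms polynomial in $|\xi|$. By \eqref{m1}, the frequencies $|\xi|\ge\kappa_0$ contribute $O(e^{-ct})$ to $G_t$. Since $P_1^\xi1=1+O(|\xi|)$, the kernel of $P_1^\xi\Pi_0P_1^\xi$ is $|\Ss|^{-1}+O(|\xi|)$. So \eqref{m4} gives
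\[
\big|\widehat G_t-|\Ss|^{-1}e^{-\nu|\xi|^2t}\big|\le C\big(|\xi|e^{-c|\xi|^2t}+e^{-ct}\big)\qquad(|\xi|\le\kappa_0).
\]
Integration in $\xi$ proves (3) for $t\ge3$. Since $\|G_t\|_\infty$ is nonincreasing, the rest of (2) and (3) follows.

Finally, we split $[0,t]$ into thirds and use $\iint G_{t/3}^2\,dx\,d\theta_1\le\|G_{t/3}\|_\infty$ to get
\[
\|\partial_x^\beta G_t\|_\infty\le\|G_{t/3}\|_\infty\,\sup_\xi|\xi|^{|\beta|}\|P^\xi_{t/3}\| .
\]
The bound in (1) follows from (2) and \eqref{m1}.\qed

\begin{rmk}
A routine argument also makes the Henyey--Greenstein limit of \cite{AS} strong. Let $K^g\ge0$ be integrable kernels with $\varepsilon_g=\int|K^g-K|\,|\theta-\theta'|^2d\theta'\to0$, and let $\I^g$, $u^g$ be the corresponding operators and solutions. Isotropy gives $|(\I^g-\I)\varphi|\le C\varepsilon_g\|\varphi\|_{C^2}$. If $u_o\in C_c^\infty$, then $u$ has compact support in $x$, and the inequality for $Y$ above shows that it is smooth up to $t=0$. Duhamel's formula and $L^1$ contraction give $\sup_{t\le T}\|u^g-u\|_{L^1}\le C(T,u_o)\varepsilon_g$. By density, $u^g\to u$ in $C([0,T];L^1)$ for every $u_o\in L^1$.
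\end{rmk}

\section{Pointwise Upper Bounds}
From now on we assume \eqref{H}. In Sections 5.1--5.4 we have $t\le1$.

\subsection{Cutting paths at large jumps}
Call a jump \emph{large} if its size exceeds $r$. Large jumps occur at a constant rate at most $C/t$. They divide a path on $[0,t]$ into $N+1$ \emph{pieces}, each a path of the truncated process of Lemma \ref{exit}(ii). Put
\[
W=\sum_{\text{pieces}}(r+\text{diameter of the piece}).
\]
The diameter of any part of the path is at most $W$ plus the sum of the sizes of the large jumps in that part. By \eqref{var}, the diameter of the whole path is at least $\max A_i$, where $\theta_0=\Theta_0$, $\theta_1=\Theta_t$ and $x=X_t$.

For a path functional $F\ge0$, let $G_t[F]$ be the density of $(X_t,\Theta_0,\Theta_t)$ under $F\,d\PP$. For an event $\mathcal A$ we write $G_t[\mathcal A]=G_t[\one_{\mathcal A}]$. Bounds for these densities are meant almost everywhere, which suffices because $G$ is continuous. Let
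\[
I_t(x)=\iint G_t(x,\theta_0,\theta_1)\,d\theta_0\,d\theta_1 .
\]

We first decouple consecutive pieces. Let $J(\omega,\omega')=(r+|\omega-\omega'|)^{-n-\alpha}$, so that $\int J\,d\omega'\le C/t$. If a piece starts at $\omega$, has diameter $w$, and is followed by a large jump to $\omega'$, then the factor $K$ of that jump is at most $C(1+w/r)^{n+\alpha}J(\omega,\omega')$.

A \emph{chain} of length $k$ from $\theta$ consists of points $\omega_1=\theta,\omega_2,\dots,\omega_k$ and of independent truncated paths $\Theta^1,\dots,\Theta^k$ started at these points. Let $w_j$ be the diameter of $\Theta^j$ on $[0,t]$. We give chains the measure $\QQ_\theta^k$ obtained by multiplying the laws of the paths by
\[
\prod_{j<k}tJ(\omega_j,\omega_{j+1})\,d\omega_{j+1}\ \prod_{j\le k}(1+w_j/r)^{n+\alpha}.
\]
By Lemma \ref{exit}(ii) its mass is at most $C^k$. This remains true, with $C=C_M$, after inserting further factors $(2+w_j/r)^M$. The first $k$ pieces of a path from $\theta$ are thus dominated by $C^kt^{1-k}\,d\QQ^k_\theta\,d\tau_1\cdots d\tau_k$, where $\Theta^j$ is run for the time $\tau_j$. By reversibility, the last $l$ pieces are dominated in the same way by a chain from $\theta_1$.

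Now cut the path at the $k$th large jump from the start and at a later one, the $l$th from the end. Call the part between the cuts the \emph{block}. Suppose that on an event $\mathcal A$ the product of the two factors $K$ at the cuts is at most $\mathsf k$. Once this product is replaced by $\mathsf k$, the block has law $\PP$ and is independent of the chains. Therefore
\begin{equation}\label{cut}
G_t[\mathcal A]\le C^{k+l}t^{2-k-l}\int \mathsf k\,\one_{\mathcal A'}\,I_{t'}(x-Y)\,d\tau\,d\QQ^k_{\theta_0}\,d\QQ^l_{\theta_1}.
\end{equation}
Here $\tau$ is the vector of the $k+l$ outer durations, $t'=t-\sum\tau_j>0$, and $Y$ is the total displacement of the outer pieces. The bound $\mathsf k$ and the condition $\mathcal A'$, which is any consequence of $\mathcal A$, may depend on $x$, the chains, the durations and the block mean $y_b=(x-Y)/t'$. With only the first cut, the same formula bounds $\int G_t[\mathcal A]\,d\theta_1$. In that case the second chain is absent and the prefactor is $C^kt^{1-k}$.

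If only one duration $\tau_j$ varies, then $y_b$ has the form of $y_\tau$ in Lemma \ref{sweep}, with $\dot X=\Theta^j$. To use that lemma we need a piece far from the block. Let $\Gamma$ be the supremum of $\gamma(y_b,\Theta)$ outside the block. Then $\gamma(y_b,\theta_0)\le\Gamma$, and $|\Theta-\theta_0|\le2\Gamma$ outside the block by \eqref{tri}. So \eqref{var} gives $A_0\le2\Gamma$, and
\begin{equation}\label{far}
\gamma(y_b,\Theta)\ge A_0/2-W\quad\text{throughout some piece outside the block.}
\end{equation}

\subsection{A bound from one large jump}
\begin{Lemma}\label{onecut}
For every $M\ge0$,
\begin{align}
G_\tau[(W/r)^M]&\le C_M\,\tau^{-Q}\qquad(0<\tau\le t),\label{W0}\\
G_t[(W/r)^M]&\le C_M\,t^{1-d}r^{-n}D^{-n-\alpha-2}.\label{W1}
\end{align}
In \eqref{W0}, $W$ refers to the path on $[0,\tau]$, with the same threshold $r=t^{1/\alpha}$.
\end{Lemma}
\begin{proof}
We have $W\le W'+W''$, where $W',W''$ refer to the two halves of $[0,\tau]$. All moments of $W'/r$ are bounded, by Lemma \ref{exit}(ii) and the Poisson law of $N$. The Markov property gives $G_\tau[(W'/r)^M]\le C_M\|G_{\tau/2}\|_\infty$, and time reversal handles $W''$. So \eqref{W0} follows from Theorem \ref{T1}.

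On $\{W\ge D/100\}$, estimate \eqref{W1} follows from \eqref{W0} with $M$ increased by $n+\alpha+2$.

On $\{W<D/100\}$ the path has diameter at least $D/3$. Hence $N\ge1$, and some large jump, say the $k$th, has size at least $cD/N$. Some piece, say the $i$th, has duration at least $t/(N+1)$; let $y_i$ be its mean. By \eqref{tri}, $\gamma(y_i,\Theta)\ge D/6$ somewhere on the path, whereas $\gamma(y_i,\Theta)\le W$ on piece $i$. So $\gamma(y_i,\Theta)\ge cD$ throughout some piece $j\ne i$.

Fix $N,k,i,j$. Bound the factor $K$ of the $k$th jump by $C(N/D)^{n+\alpha}$ and dominate the two sides by chains from $\theta_0$ and $\theta_1$. This gives the prefactor $C^Nt^{1-N}$, with $N$ free durations. Bound $(W/r)^M$ by the product of the factors $(2+w/r)^M$ over the pieces. For piece $i$ we keep, in all weights, its diameter $w$ over its actual duration $\tau_i$.

That diameter dominates both $\rho(y_i)$ and the distance between the endpoints of the piece. Apply \eqref{W0} on $\{N=0\}$ with a large exponent, and integrate over the final direction. The weighted density of the displacement of piece $i$ is then at most
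\[
C_M\tau_i^{-Q}r^n\big(1+\rho(y_i)/r\big)^{-4}\le C_M(N+1)^Qt^{-d}r^{-n}\phi\big(\rho(y_i)^2\big),\qquad \phi(\rho^2)=r^{-2}(1+\rho/r)^{-4}.
\]
Here $\|\phi\|_{L^1}\le C$. Integrate in $\tau_j$ by Lemma \ref{sweep}, over the dyadic ranges of $\tau_i\in[t/(N+1),t]$. This gives the factor $CtD^{-2}$. The other $N-1$ durations range over a set of measure at most $t^{N-1}/(N-1)!$. Absorbing powers of $N$ and the sum over $k,i,j$ into $C_M^N$, we obtain
\[
\sum_{N\ge1}\frac{C_M^N}{(N-1)!}\;t^{1-d}r^{-n}D^{-n-\alpha-2}.\qedhere
\]
\end{proof}

\subsection{The density averaged over directions}
\begin{Lemma}\label{avg}
For $t\le1$, $\ I_t(x)\le Ct^{1-d}(\rho+r)^{-2-\alpha}$.
\end{Lemma}
\begin{proof}
Define
\[
H(t)=\sup_x\,t^dr^2(1+\rho/r)^{2+\alpha/2}I_t(x),\qquad H^*(t)=\sup_{t/2\le t'\le t}H(t').
\]
By Theorem \ref{T1}, $H(t)\le Ct^{-q}$ for some $q>0$. Let $L\ge100$. By \eqref{W0}, $G_t[W\ge D/L]\le C_Lt^{-Q}(r/D)^{2n+6}$. After integration in $\theta_0,\theta_1$, this event contributes at most $C_Lt^{-d}r^{-2}(1+\rho/r)^{-4}$.

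Suppose now that $W<D/L$, so that $D>Lr$. Let $\Delta_0,\Delta_1$ be the diameters of the path on $[0,t/2]$ and $[t/2,t]$. We claim that for $i=0$ or $i=1$,
\[
A_i\ge D/9\quad\text{and}\quad\Delta_i\ge D/5 .
\]
Assume $A_0\ge A_1$, so that $A_0\ge0.49D$. If $\Delta_0\ge A_0/2$, take $i=0$. Otherwise $\gamma(y,\Theta)\ge A_0/2$ on $[0,t/2]$, and \eqref{var} gives $A_1\ge\rho\ge A_0/4$. Also $\Delta_1\ge A_0-\Delta_0\ge A_0/2$, so $i=1$ works.

By time reversal it suffices to treat $i=0$. For some $k$, the $k$th large jump then occurs by time $t/2$ and has size at least $cD/k^2$. Cut there. By \eqref{far}, $\gamma(y_b,\Theta)\ge cD$ on one of the first $k$ pieces. In both bounds we replace $D$ by the smaller number $D_0=\max\{A_0,Lr\}$, which does not depend on $\theta_1$.

The block has duration $t'\in[t/2,t]$, so $I_{t'}\le t^{-d}\phi(\rho(y_b)^2)$ with $\phi$ nonincreasing and $\|\phi\|_{L^1}\le CH^*(t)$. Use the one-cut form of \eqref{cut}, and apply Lemma \ref{sweep} to the duration of the far piece. The other durations give $t^{k-1}/(k-1)!$. After summing over $k$ and the choice of the far piece, the contribution is at most
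\[
CH^*(t)\,t^{1-d}\int_\Ss D_0^{-n-\alpha-2}\,d\theta_0\le CH^*(t)\,t^{1-d}(\rho+Lr)^{-2-\alpha},
\]
with $C$ independent of $L$. Altogether
\begin{equation}\label{boot}
I_t\le t^{-d}r^{-2}\Big[C_L(1+\rho/r)^{-4}+CH^*(t)(L+\rho/r)^{-2-\alpha}\Big].
\end{equation}
Thus $H(t)\le C_L+CL^{-\alpha/2}H^*(t)$. Fix $L$ with $CL^{-\alpha/2}\le2^{-q-1}$. After $m$ iterations, $H(t)\le2C_L+C2^{-(q+1)m}(2^{-m}t)^{-q}$. Letting $m\to\infty$ shows that $H$ is bounded, and \eqref{boot} gives the lemma.
\end{proof}

\subsection{The polynomial profile}
\begin{Proposition}\label{poly}
For $t\le1$, $\ G_t\le C\Phi$.
\end{Proposition}
\begin{proof}
By symmetry assume $A_0\ge A_1$. Put $\delta=E/D$; by \eqref{Ebd}, $\delta\le A_1$.

\emph{Step 1: paths with $W\ge\delta/100$.} Since $W\ge r$, estimate \eqref{W1} bounds their contribution by
\begin{equation}\label{fall}
C_M\,t^{1-d}r^{-n}D^{-n-\alpha-2}(1+\delta/r)^{-M}
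\end{equation}
for any $M$. We compare this with $\Phi$. From \eqref{Ebd} and $|\theta_0-\theta_1|\le2A_0$ we get $A_1+r\le C(\delta+\rho+r)$. Hence $(\rho+r)/(A_1+r)\ge c(1+\delta/r)^{-1}$.

If $\rho\le r$ or $a_0+a_1\ge\rho$, then $\chi\ge c$. Otherwise $E\ge\frac34\rho^2$ and $D\le4\rho$, so $\delta\ge\rho/6$. In all cases $\chi\ge c(1+\delta/r)^{-\alpha}$. Since $E+rD=rD(1+\delta/r)$, the quantity \eqref{fall} with $M=n+2\alpha+2$ is at most $C\Phi$.

\emph{Step 2: paths with $W<\delta/100$.} These occur only if $A_1\ge r$ and $E\ge rD$. Let $U_0(\tau)$ and $U_1(\tau)$ be the sums of the sizes of the large jumps before and after time $\tau$. Since $(|\Theta_\tau-\theta_i|-W)_+\le U_i(\tau)$,
\[
|\Theta-\theta_0||\Theta-\theta_1|\le U_0U_1+W\big(|\Theta-\theta_0|+|\Theta-\theta_1|\big).
\]
By \eqref{convex} and \eqref{var}, $t^{-1}\int_0^tU_0U_1\ge E-WD\ge0.99E$. The left side equals $\sum p\,zz'$, summed over pairs of large jumps, where $z,z'$ are their sizes and $pt$ is the time between them. As $\sum_{k,l\ge1}(kl)^{-2}<3$, there are $k,l$ such that the $k$th large jump from the start precedes the $l$th from the end, and
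\[
p\,zz'\ge\frac{E}{4k^2l^2}.
\]
Cut at these jumps. In \eqref{cut} we may take $\mathsf k=C(k^2l^2p/E)^{n+\alpha}$, with $t'=pt$.

By \eqref{far}, $\gamma(y_b,\Theta)\ge A_0/3$ on some outer piece $j$. On the first piece of the chain from $\theta_i$ we have $\gamma(y,\Theta)\ge A_i-W$. By \eqref{var} its duration is at most $3t\rho^2/A_i^2\le3t\rho^2/A_1^2$. At least one of these two first pieces is different from $j$. So the durations other than $\tau_j$ range over a set of measure at most
\[
\frac{3t\rho^2}{A_1^2}\cdot\frac{t^{k+l-2}}{(k+l-2)!}.
\]
For $p\in[2^{-m},2^{1-m}]$, $m\ge1$, put $T_*=2^{-m}t$. Lemma \ref{avg} gives
\[
I_{t'}\le CT_*^{-d}\phi\big(\rho(y_b)^2\big),\qquad \phi(\rho^2)=T_*(\rho+T_*^{1/\alpha})^{-2-\alpha},\qquad\|\phi\|_{L^1}\le C .
\]
By Lemma \ref{sweep}, the integral of $I_{t'}$ in $\tau_j$ over this range is at most $CT_*^{-n}A_0^{-2}$. Summing, we bound the contribution by
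\begin{equation}\label{two}
\sum_{k,l\ge1}\frac{C^{k+l}}{(k+l-2)!}\ \sum_{m\ge1}2^{-m\alpha}\ \frac{t^{2-d}\rho^2}{A_0^2A_1^2E^{n+\alpha}}\le C\,\frac{\Phi}{\chi}.
\end{equation}
This suffices when $\rho\le r$.

\emph{Step 3: the factor $\chi$ when $\rho>r$.} Let $V$ be the sum of $a_0+a_1$ and of all $w_j$ and $|\omega_j-\omega_{j+1}|$ in both chains. It does not depend on the durations, and $|\Theta-y|\le V$ outside the block. Since $\Theta-y$ has mean zero, \eqref{var} gives
\[
p|y_b-y|\le V,\qquad \rho^2\le V^2+p|y_b-y|^2+p\rho(y_b)^2 .
\]
So one of the following cases occurs, and we redo Step 2 in each.
\begin{enumerate}
\item[(a)] $V\ge\rho/4$. We may insert the factor $C\min\{1,V/\rho\}^{2+2\alpha}$, which is at least one.
\item[(b)] $\rho(y_b)\ge\rho/2$. We may replace $\phi$ by $\phi(\max\{\cdot,\rho^2/4\})$, whose $L^1$ norm is at most $Ct\rho^{-\alpha}$. This gains the factor $C(r/\rho)^\alpha$.
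\item[(c)] $V<\rho/4$ and $p|y_b-y|^2\ge\rho^2/2$. Then $|y_b-y|\ge\rho^2/(2V)$ and $p\le2V^2/\rho^2$. The sum over $m$ in \eqref{two} gains $C(V/\rho)^{2\alpha}$. Moreover $\gamma(y_b,\Theta)\ge\rho^2/(4V)$ on every outer piece, and $A_0\le2\rho$. So Lemma \ref{sweep} gains $C(V/\rho)^2$.
\end{enumerate}
In total we gain the factor $C[(r/\rho)^\alpha+\min\{1,V/\rho\}^{2+2\alpha}]$ inside the integral over the chains. We have
\[
t\int J(\omega,\omega')\min\{1,|\omega-\omega'|/\rho\}^{2+2\alpha}d\omega'\le C(r/\rho)^\alpha ,
\]
and $w_j/r$ has bounded moments. Hence the integral of that factor against $\QQ^k_{\theta_0}\otimes\QQ^l_{\theta_1}$ is at most
\[
C^{k+l}\Big[(r/\rho)^\alpha+\min\{1,(a_0+a_1)/\rho\}^{2+2\alpha}\Big]\le C^{k+l}\chi .
\]
Inserting this in \eqref{two} finishes the proof.
\end{proof}

\subsection{The light cone and long times}
We first show that for some $\epsilon_0>0$,
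\begin{equation}\label{ball}
\PP_\theta\big(\rho(X_t/t)\le\epsilon\big)\le Ce^{-ct/\epsilon^\alpha}\qquad(t>0,\ 0<\epsilon\le\epsilon_0).
\end{equation}
By isotropy and Lemma \ref{avg}, $\PP_\theta(\rho(X_\tau/\tau)\le\eta\tau^{1/\alpha})\le C\eta^2$ for $\tau\le1$. Fix $\eta$ with $2(C\eta^2)^{1/2}\le e^{-1}$. Put $\tau_*=(2\epsilon/\eta)^\alpha$, which is at most $\frac12$ if $\epsilon_0$ is small. We may assume $t\ge\tau_*$. Divide $[0,t]$ into $m=\lfloor t/\tau_*\rfloor$ equal intervals. The function $\rho^2$ is concave. So if $\rho(X_t/t)\le\epsilon$, then on at least half of the intervals the mean has $\rho\le2\epsilon$. By the Markov property this has probability at most $2^m(C\eta^2)^{m/2}\le e^{-m}$, which proves \eqref{ball}.

The mean over $[0,t/2]$ has $\rho$-value at most $2\rho$, again by concavity. Therefore
\begin{equation}\label{cone}
G_t\le C\|G_{t/2}\|_\infty\,e^{-ct/\rho^\alpha}\qquad\text{if }\rho\le\epsilon_0/2\ \text{ or }\ t\le1 .
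\end{equation}

\begin{proof}[Proof of the upper bounds in Theorem \ref{T2}]
Let $t\le1$. For $\rho\ge r$, Proposition \ref{poly} is the claim. For $\rho<r$, apply Chapman--Kolmogorov on three equal intervals, with means $y_1,y_2,y_3$ and intermediate directions $\omega,\omega'$. Since
\[
\frac13\sum_{j=1}^3\big(|y_j-y|^2+\rho(y_j)^2\big)=\rho^2,
\]
each $y_j$ lies in a set of volume at most $Cr^{n+2}$. On this set $\rho(y_j)\le2\rho$ and $\gamma(y_j,\cdot)+r\asymp\gamma(y,\cdot)+r$. By \eqref{cone}, the middle factor is at most $Ct^{-Q}e^{-ct/\rho^\alpha}$. By Proposition \ref{poly} and \eqref{Phismall}, the first factor is at most
\[
Ct^{-Q}(1+A_0/r)^{-n-\alpha-2}\big(1+\gamma(y,\omega)/r\big)^{-n-\alpha-2}.
\]
Its integral over the first displacement and over $\omega$ is at most $C(1+A_0/r)^{-n-\alpha-2}$. The third factor is symmetric, and \eqref{Phismall} gives the claim.

Let $t\ge1$. For $\rho\le\epsilon_0/2$ use \eqref{cone} and Theorem \ref{T1}. For the remaining $\rho$, note that $X_t+(\Theta_t-\Theta_0)/\lambda_1$ is a martingale with bounded increments over unit times. Azuma's inequality gives $\PP_\theta(|X_{t/2}|\ge|x|/2)\le Ce^{-c|x|^2/t}$. One of the two halves of the path has displacement at least $|x|/2$. Hence $G_t\le C\|G_{t/2}\|_\infty e^{-c|x|^2/t}$, as required.
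\end{proof}

\section{Pointwise Lower Bounds}
In this section $t>0$ is arbitrary and $R=\min\{\rho,r\}$, so that $t/R^\alpha\ge1$. By symmetry we assume $a_0\ge a_1$. Write
\[
K=K'+(2\Lambda)^{-1}J_R,\qquad J_R(\omega,\omega')=(R+|\omega-\omega'|)^{-n-\alpha}.
\]
Then $K'$ satisfies \eqref{H} with constant $2\Lambda$. We call the inserted $J_R$-jumps \emph{marked}; their rate is at most $CR^{-\alpha}$. Put $\eta=R/100$. By Lemma \ref{exit}(iii), a $K'$-path has diameter at most $\eta$ on $[0,t]$ with probability at least $e^{-Ct/R^\alpha}$.

We shall use the following inequality. For any path and $\tau\le t$, expanding the squares and using $|X_\tau|\le\tau$ gives
\begin{equation}\label{mass}
(t-\tau)^2-|x-X_\tau|^2\ge t^2\rho^2-t\int_0^\tau\gamma(y,\Theta)^2 .
\end{equation}

\subsection{Two and three marked jumps}
\begin{Lemma}\label{low2}
If $a_0\ge R/8$, then
\[
G_t\ge c\,e^{-Ct/R^\alpha}\,t^{2-d}\,\frac{\rho^2}{A_0^2A_1^2}\Big(\frac{a_0}{A_0}\Big)^{2+2\alpha}(E+RA_0)^{-n-\alpha}.
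\]
\end{Lemma}
\begin{proof}
The argument works for $a_0>R/10$, so by continuity it suffices to treat almost every $(\theta_0,\theta_1)$. Keep only paths with exactly two marked jumps. They are built from a $K'$-path $\Theta^0$ started at $\theta_0$, a reversed $K'$-path $\Theta^1$ started at $\theta_1$, and a middle $K'$-path whose law is rotation invariant. Require all three to have diameter at most $\eta$ on $[0,t]$. Let $X^0,X^1$ be the displacements of the outer paths.

Fix $\Theta^0$, $\Theta^1$, and the middle path up to a uniformly random rotation. After time $t'$ the middle displacement is $f(t')\omega$, where $f$ is fixed and $\omega$ is uniform on $\Ss$. The middle path stays within $2\eta$ of $\omega$, so $1-2\eta^2\le f'\le1$. Its mean $y_b=f(t')\omega/t'$ satisfies $\rho(y_b)\le\eta$ and $|y_b-\omega|\le\eta^2$. Consequently $G_t(\cdot,\theta_0,\theta_1)$ dominates $ce^{-Ct/R^\alpha}$ times an average of the measures
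\begin{equation}\label{meas}
\iiint J_R(\theta_0,\omega)J_R(\omega,\theta_1)\,\delta_{X^0_{\tau_0}+X^1_{\tau_1}+f(t')\omega}\ d\omega\,d\tau_0\,d\tau_1,\qquad t'=t-\tau_0-\tau_1\ge0 .
\end{equation}

Fix $\tau_1\le t\rho^2/(8A_1^2)\le t/8$. Put
\[
z(\tau_0)=x-X^0_{\tau_0}-X^1_{\tau_1},\qquad F(\tau_0)=|z(\tau_0)|-f(t').
\]
By \eqref{mass}, $(t-\tau_1)^2-|z(0)|^2\ge t^2\rho^2/2$, while $(t-\tau_1)^2-f(t-\tau_1)^2\le t^2\eta^2$. So $F(0)<0\le F(t-\tau_1)$, and $F$ has a zero $\tau_0>0$. At this zero write $z=f(t')\omega$, $p=t'/t$ and $\ell_i=R+|\omega-\theta_i|$. Then
\[
y=p\,y_b+\frac{\tau_0}t\,y^0+\frac{\tau_1}t\,y^1,
\]
where the mean $y^i$ of $\Theta^i$ satisfies $\gamma(y^i,\theta_i)\le\eta$. Since $|\theta_0-\theta_1|\le2a_0$, this identity gives
\[
p|y_b-\theta_0|\ge a_0-\eta-a_0/4\ge a_0/2,\qquad p\,\gamma(y_b,\theta_i)^2\le A_i^2 .
\]
In particular $p>0$, and
\begin{equation}\label{pl}
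p\ge\frac{a_0^2}{4A_0^2},\qquad \ell_0\le C\frac{A_0^2}{a_0}.
\end{equation}
By \eqref{Ebd}, $E(y^i)\le CRA_0$. Since \eqref{affine} is affine, $pE(y_b)\le E+CRA_0$. Applying \eqref{Ebd} at $y_b$ gives $p\,\gamma(y_b,\theta_0)\gamma(y_b,\theta_1)\le E+CRA_0$. As $p\,\gamma(y_b,\theta_i)\le A_0$, we conclude that
\begin{equation}\label{pll}
p\,\ell_0\ell_1\le C(E+RA_0).
\end{equation}

Near the zero, $F'=\frac12\big|z/|z|-\Theta^0\big|^2-(1-f')$, so $|F'|\le C\ell_0^2$. For small $h$, therefore, $|F|\le h/2$ on an interval of length $ch/\ell_0^2$. For each $\tau_0$ in this interval, the directions $\omega'$ with $|z-f(t')\omega'|<h$ have measure at least $c(h/pt)^n$. So for our fixed $\tau_1$, the inner double integral in \eqref{meas} has lower density at $x$ at least
\[
c\,(pt)^{-n}\ell_0^{-2}(\ell_0\ell_1)^{-n-\alpha}=c\,t^{-n}\,\frac{p^\alpha\ell_0^{-2}}{(p\ell_0\ell_1)^{n+\alpha}}\ge c\,t^{-n}\,\frac{(a_0/A_0)^{2+2\alpha}}{A_0^2(E+RA_0)^{n+\alpha}},
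\]
by \eqref{pl} and \eqref{pll}. Integrate over $\tau_1$ and over the paths, using Fatou's lemma and the continuity of $G$.
\end{proof}

\begin{Lemma}\label{low3}
If $a_0\le\rho/2$, then $G_t\ge c\,e^{-Ct/R^\alpha}\,t^{3-d}\rho^{-2-2n-3\alpha}$.
\end{Lemma}
\begin{proof}
Keep the paths whose first marked jump occurs at a time $\tau\le t/100$, and which have diameter at most $\eta$ before it. Let $y'=(x-X_\tau)/(t-\tau)$. By \eqref{mass} and the monotonicity of $m$ in Lemma \ref{sweep}, $\rho/2\le\rho(y')\le2\rho$. Also $(t-\tau)\gamma(y',\theta_i)^2\le tA_i^2$, so $\gamma(y',\theta_i)\le2\rho$.

Require the jump to land at a point $\omega$ with $|\omega-\theta_0|\le2\rho$ and $|\omega-y'|\ge\rho/4$. Such points have measure at least $c\rho^n$. Indeed, of two points of $\Ss$ at distance $\rho$, one being $\theta_0$, at least one is at distance $\rho/2$ or more from $y'$. For these $\omega$ we have $J_R\ge c\rho^{-n-\alpha}$, and Lemma \ref{low2} gives
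\[
G_{t-\tau}(x-X_\tau,\omega,\theta_1)\ge ce^{-Ct/R^\alpha}t^{2-d}\rho^{-2-2n-2\alpha}.
\]
Integrate over $\omega$ and $\tau$.
\end{proof}

\subsection{Proof of the lower bounds in Theorem \ref{T2}}
\emph{The case $t\le1$, $\rho\ge r$.} Here $R=r$, and the exponentials in both lemmas are constants. If $a_0\ge r/8$, Lemma \ref{low2} gives the part of $\Phi$ coming from the first term of $\chi$. When $a_0\ge\rho/2$ that term is at least $c$, and we are done. When $a_0<\rho/2$, we have $A_i\asymp\rho$ and $E+rD\asymp\rho^2$. Lemma \ref{low3} then gives the part coming from the second term of $\chi$, and this term dominates the first if $a_0<r/8$.

\emph{The case $\rho\le r$.} Here $R=\rho$. If $a_0\ge\rho/2$, use Lemma \ref{low2} and $E+\rho A_0\le2A_0A_1$. Otherwise use Lemma \ref{low3} and $t\ge\rho^\alpha$. In both cases
\begin{equation}\label{lowcone}
G_t\ge c\,e^{-Ct/\rho^\alpha}\,t^{2-d}\rho^2(A_0A_1)^{-n-\alpha-2}.
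\end{equation}
For $t\le1$, by \eqref{Phismall}, the right side is at least $c(\rho/r)^2\Phi\,e^{-Ct/\rho^\alpha}$. The factor $(\rho/r)^2$ is absorbed by increasing $C$. This completes part (1).

\emph{Long times.} For $t\ge1$ we always have $\rho\le r$, and \eqref{lowcone} gives
\begin{equation}\label{lowlong}
G_t\ge ce^{-Ct/\rho^\alpha}.
\end{equation}
By Theorem \ref{T1}(3) there is $T_0\ge1$ such that $G_\tau(x',\cdot,\cdot)\ge c\tau^{-d/2}$ for $\tau\ge T_0$ and $|x'|\le3\sqrt\tau$. If $t\le T_0$ or $|x|^2\ge t^2/(2T_0)$, then \eqref{lowlong} already implies the claim.

Otherwise let $m=\max\{1,\lceil|x|^2/t\rceil\}$ and $\tau=t/m$. Then $\tau\ge T_0$ and $|x|/m\le\sqrt\tau$. Apply Chapman--Kolmogorov with $m$ steps, restricting the $j$th intermediate position to the ball of radius $\sqrt\tau$ about $jx/m$. This gives
\[
G_t\ge(c\tau^{-d/2})^m(c\tau^{d/2})^{m-1}\ge c\,t^{-d/2}e^{-C|x|^2/t},
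\]
which completes the proof of Theorem \ref{T2}.\qed

\appendix
\section{Proof of Lemma \ref{exit}}
(i) We may assume $R\le2$. Take $0\le\varphi\le1$ with $\varphi(\theta)=0$, with $\varphi=1$ outside $B(\theta,R/2)$, and with $\|\varphi\|_{C^2}\le CR^{-2}$. Isotropy cancels the first-order Taylor term in $\I\varphi$, so
\[
|\I\varphi|\le C\int K\min\{1,|\theta-\theta'|^2/R^2\}\,d\theta'\le CR^{-\alpha}.
\]
The same bound holds for any $K'\le K$. Apply Dynkin's formula at the exit time from $B(\theta,R/2)$.

(ii) By (i), there is $L_0$ such that moving farther than $L_0r$ within time $t$ has probability at most $\frac12$. At the first such time the displacement is at most $(L_0+1)r$, because jumps have size at most $r$. By the strong Markov property, moving farther than $j(L_0+1)r$ has probability at most $2^{-j}$.

(iii) Mark jumps using $J_R$, as in Section 6. Start anywhere in $B(\theta,R/4)$ and consider a time interval of length $\epsilon R^\alpha$. Require exactly one marked jump, landing in $B(\theta,R/8)$, and require both unmarked stretches to have diameter at most $R/8$. By (i), for a small fixed $\epsilon$ this has probability at least $c$. On this event the path stays in $B(\theta,R/2)$ and ends in $B(\theta,R/4)$. Repeat $\lceil t/(\epsilon R^\alpha)\rceil$ times.\qed

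\begin{thebibliography}{99}
\bibitem{AS} R. Alonso and W. Sun, \emph{The radiative transfer equation in the forward-peaked regime}, Comm. Math. Phys. 338 (2015); arXiv:1411.0163.
\bibitem{AN} P. Auscher and L. Niebel, \emph{Existence and upper bounds of fundamental solutions to kinetic equations with rough non-local diffusion}, arXiv:2610.06214.
\bibitem{BP} G. Bal and B. Palacios, \emph{Pencil-beam approximation of fractional Fokker--Planck}, arXiv:2012.01906.
\bibitem{BDMMS} E. Bouin, J. Dolbeault, S. Mischler, C. Mouhot and C. Schmeiser, \emph{Hypocoercivity without confinement}, Pure Appl. Anal. 2 (2020).
\bibitem{CDG} M. Coti Zelati, H. Dietert and D. G\'erard-Varet, \emph{Orientation mixing in active suspensions}, Ann. PDE 9 (2023).
\bibitem{GPR1} C. Gomez, O. Pinaud and L. Ryzhik, \emph{Hypoelliptic estimates in radiative transfer}, Comm. Partial Differential Equations 41 (2016).
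\bibitem{GPR2} C. Gomez, O. Pinaud and L. Ryzhik, \emph{Radiative transfer with long-range interactions: regularity and asymptotics}, Multiscale Model. Simul. 15 (2017); arXiv:1511.01943.
\bibitem{Gr} F. Grube, \emph{Pointwise estimates of the fundamental solution to the fractional Kolmogorov equation}, arXiv:2411.00687.
\bibitem{He} S. He, \emph{Enhanced dissipation, hypoellipticity for passive scalar equations with fractional dissipation}, arXiv:2103.07906.
\bibitem{HZ} H. Hou and X. Zhang, \emph{Heat kernel estimates for nonlocal kinetic operators}, arXiv:2410.18614.
\bibitem{Me} P.-A. Meyer, \emph{Renaissance, recollements, m\'elanges, ralentissement de processus de Markov}, Ann. Inst. Fourier 25 (1975).
\end{thebibliography}
\end{document}
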